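\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm, amsmath, amsfonts, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Equiangular lines and fixed second eigenvalue via three-colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schildkraut proved that, for infinitely many fixed angles, the largest set of equiangular lines in $\RR^n$ has size between $n+\Omega(\log\log n)$ and $n+O(n/\log\log n)$. We give a short proof, which also sharpens the two bounds to $n+\Omega(\log n)$ and $n+O(n^{1-\delta})$. The underlying graphs are written down directly, using the three-colorings of the coordinates of a cube. Beyond linear algebra, the proof needs only the existence of cubic expanders.
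\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Lines through the origin of $\RR^n$ are \emph{equiangular} if the angle between two of them does not depend on the pair. For $\alpha\in(0,1)$, write $N_\alpha(n)$ for the size of a largest such family with angle $\arccos\alpha$. The growth of $N_\alpha(n)$ for fixed $\alpha$ is governed by adjacency eigenvalues of graphs, through the following parameter of Jiang and Polyanskii \cite{JP}.

\begin{definition}
The \emph{spectral radius order} $k(\lambda)$ of $\lambda>0$ is the order of a smallest graph whose top eigenvalue is $\lambda$. If there is no such graph, $k(\lambda)=\infty$.
\end{definition}

Put $\lambda=(1-\alpha)/(2\alpha)$. Jiang, Tidor, Yao, Zhang, and Zhao \cite{JTYZZ} determined $N_\alpha(n)$ for all large $n$ when $k(\lambda)$ is finite, and proved that $N_\alpha(n)=n+O(n/\log\log n)$ when it is infinite. In the latter case the error term was conjectured in \cite{JP,JTYZZ} to be bounded. Schildkraut showed that it need not be.

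\begin{theorem}[{\cite[Theorem 1.4]{Sch}}]\label{thm:sch}
There are infinitely many $\alpha\in(0,1)$ with
$$n+\Omega(\log\log n)\leq N_\alpha(n)\leq n+O(n/\log\log n).$$
\end{theorem}

The difficulty lies in finding bounded-degree graphs whose second eigenvalue has growing multiplicity but \emph{fixed} value. (If the value may vary, multiplicity $n^{1/2-o(1)}$ is possible on $n$ vertices \cite{HSZZ}.) Schildkraut builds such graphs as a tower of $2$-lifts. He alternates the Ramanujan lifts of Marcus, Spielman, and Srivastava \cite{MSS} with lifts along random regular subgraphs, for which he proves a concentration inequality, and he passes to a multipartite version of this process to make $k(\lambda)$ infinite. The upper bound is quoted from \cite{JTYZZ}. We know of no other proof of Theorem~\ref{thm:sch}.

\vspace{2mm}

We prove a stronger statement without Ramanujan lifts, concentration inequalities or induction, and without appeal to \cite{JTYZZ}. Implied constants may depend on $\alpha$.

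\begin{theorem}\label{thm:main}
There is an integer $d$ with the following property. Let $t>64$ be a non-square integer, let $\lambda=(d+1)\sqrt t-1$, and let $\alpha=1/(2\lambda+1)$. Then $k(\lambda)=\infty$, and for some $\delta=\delta(\alpha)>0$ and all sufficiently large $n$,
$$n+\log_6n-O(1)\leq N_\alpha(n)\leq n+O(n^{1-\delta}).$$
\end{theorem}

\noindent Distinct $t$ give distinct $\alpha$, so Theorem~\ref{thm:sch} follows. For explicit values of $d$, see Remark~\ref{rmk:explicit}. The lower bound comes from the following graphs; compare \cite[Theorem 1.5]{Sch}, where the multiplicity is $\Omega(\log\log n)$.

\begin{theorem}\label{thm:mult}
For each $\lambda$ as in Theorem~\ref{thm:main}, there is an infinite family of connected bounded-degree graphs in which every member, of order $n$ say, has second eigenvalue $\lambda$ with multiplicity at least $\log_6n-O(1)$.
\end{theorem}

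\section{Proof overview}\label{sec:overview}

Graphs are simple. We write $A_G$ for the adjacency matrix of $G$, $\one$ for the all-ones vector, and $J$ for the all-ones matrix. The notation $X\succeq Y$ means that $X-Y$ is positive semidefinite.

\subsection*{Integer second eigenvalue}
Take a $d$-regular expander whose vertices are labeled by three-colorings of $[\ell]=\{1,\dots,\ell\}$, and place a copy of $\{\pm1\}^\ell$ above each vertex. From a point $x$ above $w$, one may either move $w$ along an edge of the expander or negate the coordinates of $x$ in one color class of $w$. Each coordinate $x_i$ is negated by exactly one of these $d+3$ moves, so all $\ell$ coordinate functions are eigenvectors with eigenvalue $d+1$. A parity argument shows that no odd function of $x$ has a larger eigenvalue. Expansion shows that non-constant even functions have eigenvalue at most $d+3/4$.

\subsection*{Non-integer second eigenvalue}
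Tensor this graph with the star $K_{1,t}$, which multiplies the large eigenvalues by $\sqrt t$, and then add the perfect matching $x\leftrightarrow-x$. The matching shifts the eigenvalues of odd functions by $-1$ and those of even functions by $+1$. For $t>64$ the odd functions stay ahead, and the second eigenvalue is $\lambda=(d+1)\sqrt t-1$. Its Galois conjugate $-\lambda-2$ is responsible both for $k(\lambda)=\infty$ and for the upper bound.

\subsection*{Sources of the ideas}
Three ideas are taken from \cite{Sch}: fixing an eigenvalue by reversing signs along the same number of edges at each vertex; aiming for a $\lambda$ conjugate to $-\lambda-2$, so that the obstruction to $k(\lambda)<\infty$ noted in \cite{JP} applies; and adding isolated vertices to reach every dimension. Logarithmic multiplicity is anticipated, conditionally, in \cite[Remark 4.3]{Sch}. Letting a vertex of one graph select the moves in another, and analyzing the result by splitting off constant vectors, is in the spirit of the replacement and semidirect products of \cite{RVW,ALW}. In the upper bound, the reduction to bounded degree goes back to \cite{BDKS} (see also \cite{JTYZZ}), and our proof of it uses Balla's projection method \cite{Balla}.

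\subsection*{Expanders}
The one result we quote is the following classical fact. It follows from the edge expansion of random cubic graphs \cite{Bol} and the discrete Cheeger inequality \cite[Theorem 4.11]{HLW}.

\begin{theorem}\label{thm:cubic}
There is an $\varepsilon\in(0,1)$ such that, for every sufficiently large even $s$, some $3$-regular graph on $s$ vertices has second eigenvalue at most $3-\varepsilon$.
\end{theorem}

\noindent Blowing up the vertices makes the spectral gap large and two-sided.

\begin{corollary}\label{cor:expander}
There are integers $q\geq1$ and $d\geq40$ such that, for every sufficiently large even $s$, there is a $d$-regular graph $H$ on $qs$ vertices whose eigenvalues on $\one^\perp$ are at most $d-40$ in absolute value.
\end{corollary}

\begin{proof}
Let $K$ be given by Theorem~\ref{thm:cubic}, and put $q=\lceil40/\varepsilon\rceil$ and $d=4q-1$. Replace each vertex of $K$ by a $q$-clique and each edge by a complete bipartite graph, so that $A_H=(A_K+I)\otimes J-I$. The eigenvalues of $H$ are $-1$ and the numbers $q(\theta+1)-1$, where $\theta$ runs over the eigenvalues of $K$. Apart from one copy of $d$, they lie in $[-2q-1,\,d-\varepsilon q]\subset[-(d-40),\,d-40]$.
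\end{proof}

We fix $q$ and $d$ from now on. Section~\ref{sec:int} constructs the graphs with integer second eigenvalue, Section~\ref{sec:nonint} proves Theorem~\ref{thm:mult}, and Section~\ref{sec:equi} proves Theorem~\ref{thm:main}.

\section{Integer second eigenvalue}\label{sec:int}

Let $\ell$ be sufficiently large. The number of surjective colorings $[\ell]\to\{1,2,3\}$ is $s_\ell=3^\ell-3\cdot2^\ell+3$, which is even. Let $H$ be the graph on $qs_\ell$ vertices from Corollary~\ref{cor:expander}. Give each vertex $w$ of $H$ a surjective coloring $c_w$, in any way that uses every such coloring exactly $q$ times.

\begin{definition}
Let $G$ be the graph on $\{\pm1\}^\ell\times V(H)$ in which $(x,w)$ is adjacent to
\begin{itemize}
\item the $d$ vertices $(x,w')$ with $ww'\in E(H)$, and
\item the three vertices $(y,w)$ in which $y$ is obtained from $x$ by negating all coordinates in one color class of $c_w$.
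\end{itemize}
Let $P$ be the permutation matrix of the involution $(x,w)\mapsto(-x,w)$.
\end{definition}

\noindent The color classes are nonempty and disjoint, so $G$ is a simple $(d+3)$-regular graph.

\begin{proposition}\label{prop:int}
The matrices $A_G$ and $P$ have a common orthogonal eigenbasis containing $\one$. For every basis vector other than $\one$, its pair of eigenvalues $(\mu,\sigma)$ satisfies
$$\sigma=-1\ \text{ and }\ |\mu|\leq d+1,\qquad\text{or}\qquad\sigma=1\ \text{ and }\ |\mu|\leq d+\tfrac34.$$
The pair $(d+1,-1)$ occurs at least $\ell$ times.
\end{proposition}

\begin{proof}
For $S\subset[\ell]$, let $\chi_S(x)=\prod_{i\in S}x_i$. The space $\RR^{V(G)}$ is the orthogonal sum of the subspaces $\chi_S\otimes\RR^{V(H)}$. On the subspace indexed by $S$, the matrix $P$ acts as $(-1)^{|S|}$, and $A_G$ acts as $A_H+D_S$, where $D_S$ is diagonal with entries
$$D_S(w)=\sum_{j=1}^3(-1)^{|S\cap c_w^{-1}(j)|}.$$
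Since $\|D_S\|\leq3$, every eigenvalue of $A_H+D_S$ is at least $-(d-40)-3>-d$. It remains to bound these eigenvalues from above.

\vspace{2mm}

\emph{Case 1: $S$ is empty.} Here $D_S=3I$. The constant vector has eigenvalue $d+3$, and the other eigenvalues are at most $d-37$.

\vspace{2mm}

\emph{Case 2: $|S|$ is odd.} For each $w$, some color class meets $S$ in an odd number of elements, so $D_S(w)\leq1$. Hence all eigenvalues are at most $d+1$. For each of the $\ell$ singletons $S$ we have $D_S=I$, so $d+1$ is attained.

\vspace{2mm}

\emph{Case 3: $|S|$ is even and positive.} Now $D_S(w)=3$ if all three classes of $c_w$ meet $S$ in an even number of elements, and $D_S(w)=-1$ otherwise. Fix $i\in S$. However $[\ell]\setminus\{i\}$ is colored, at most one color for $i$ makes all three intersections even. So $D_S(w)=3$ for at most a fraction $3^{\ell-1}/s_\ell$ of the vertices $w$. This fraction is at most $3/8$ for large $\ell$, and then the average of $D_S(w)$ is at most $1/2$.

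Write a unit vector $g\in\RR^{V(H)}$ as a constant vector of norm $a$ plus a vector of norm $b$ orthogonal to $\one$. Using $a^2+b^2=1$ and $6ab\leq\frac14a^2+36b^2$, we obtain
\[
g^\intercal A_Hg+g^\intercal D_Sg\leq\left(d-40b^2\right)+\left(\tfrac12a^2+6ab+3b^2\right)\leq d+\tfrac34.\qedhere
\]
\end{proof}

\section{Non-integer second eigenvalue}\label{sec:nonint}

Fix a non-square integer $t>64$, and put
$$\lambda=(d+1)\sqrt t-1,\qquad\rho=(d+3)\sqrt t+1.$$
Let $F$ be the star $K_{1,t}$. Its eigenvalues are $\pm\sqrt t$, once each, and $0$. Its top unit eigenvector $\psi$ takes the value $1/\sqrt2$ at the center and $1/\sqrt{2t}$ at each leaf. Define a graph $\Gamma$ on $V(G)\times V(F)$ by
$$A_\Gamma=A_G\otimes A_F+P\otimes I.$$
The summands are symmetric $0/1$ matrices with zero diagonal, and their supports are disjoint because $A_F$ has zero diagonal. Thus $\Gamma$ is simple. It has maximum degree $(d+3)t+1$ and order
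\begin{equation}\label{eq:order}
n_\ell=(t+1)q\,2^\ell s_\ell=(1+o(1))(t+1)q\,6^\ell.
\end{equation}
The subspace $U=\one\otimes\RR^{V(F)}$ is invariant under $A_\Gamma$, and hence so is $U^\perp$.

\begin{proposition}\label{prop:nonint}
The spectrum of $\Gamma$ has the following properties.
\begin{enumerate}[(a)]
\item On $U$, the eigenvalue $\rho$ occurs once and all others are at most $1$. It has a positive unit eigenvector $\varphi$, and $\langle\varphi,\one\rangle^2\geq n_\ell/2$.
\item On $U^\perp$, the largest eigenvalue is $\lambda$, and its multiplicity is at least $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $U$, the matrix $A_\Gamma$ acts as $(d+3)A_F+I$. This gives (a), with $\varphi=|V(G)|^{-1/2}\,\one\otimes\psi$, since
$$\langle\varphi,\one\rangle^2=|V(G)|(1+\sqrt t)^2/2\geq n_\ell/2.$$
The eigenvalues on $U^\perp$ are the numbers $\mu\theta+\sigma$, where $(\mu,\sigma)$ is one of the pairs in Proposition~\ref{prop:int} and $\theta$ is an eigenvalue of $F$. Those with $\sigma=-1$ are at most $(d+1)\sqrt t-1=\lambda$, with equality at least $\ell$ times. Those with $\sigma=1$ are at most $(d+\frac34)\sqrt t+1$, which is less than $\lambda$ because $\sqrt t>8$.
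\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mult}]
By Proposition~\ref{prop:nonint} and \eqref{eq:order}, the second eigenvalue of $\Gamma$ is $\lambda$, with multiplicity at least $\ell=\log_6n_\ell-O(1)$. The top eigenvalue is simple and has a positive eigenvector, so $\Gamma$ is connected.
\end{proof}

\section{Application: Equiangular lines}\label{sec:equi}

Keep $t$, $\lambda$ and $\rho$ as above, and let $\alpha=1/(2\lambda+1)$. The symmetric matrices with diagonal entries $1$ and off-diagonal entries $\pm\alpha$ are exactly the matrices $2\alpha M$ with
\begin{equation}\label{eq:gram}
M=\lambda I-A+\tfrac12J,
\end{equation}
where $A$ is the adjacency matrix of a graph; the edges mark the negative entries. Viewing $2\alpha M$ as a Gram matrix, we see that $N_\alpha(n)\geq N$ if and only if, for some graph on $N$ vertices, $M$ is positive semidefinite of rank at most $n$. We begin with the lower bound.

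\begin{lemma}\label{lem:lower}
If $\ell$ is sufficiently large and $n_\ell\leq N\leq7n_\ell$, then $N_\alpha(N-\ell)\geq N$.
\end{lemma}

\begin{proof}
Add $N-n_\ell$ isolated vertices to $\Gamma$, let $A$ be the resulting adjacency matrix, and define $M$ by \eqref{eq:gram}. Extend vectors on $V(\Gamma)$ by zeros, and let $U'$ be spanned by $U$ and the vectors supported on the new vertices. Then $U'$ contains $\one$ and is invariant under $A$, so it is invariant under $M$. Its orthogonal complement is the space $U^\perp$ of Proposition~\ref{prop:nonint}(b). There $J$ vanishes, so $M$ is positive semidefinite on $U^\perp$ with nullity at least $\ell$.

It remains to show that $M$ is positive semidefinite on $U'$. By Proposition~\ref{prop:nonint}(a), we have $I+(\rho-1)\varphi\varphi^\intercal\succeq A$ on $U'$, and so
$$M\succeq Q-(\rho-1)\varphi\varphi^\intercal\ \text{ on }U',\qquad\text{where }Q=(\lambda-1)I+\tfrac12J.$$
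The matrix $Q$ is positive definite. Put $\kappa=\langle\varphi,\one\rangle^2/N\in[\frac1{14},1]$. Since $\lambda-1\geq d\sqrt t$, we have $(\rho-1)/(\lambda-1)\leq(d+3)/d\leq43/40$. Therefore
$$(\rho-1)\,\varphi^\intercal Q^{-1}\varphi=(\rho-1)\left(\frac{1-\kappa}{\lambda-1}+\frac\kappa{\lambda-1+N/2}\right)\leq\frac{13}{14}\cdot\frac{43}{40}+\frac{2(\rho-1)}N.$$
The first term on the right is $559/560$, so the sum is at most $1$ for large $\ell$. By the Cauchy--Schwarz inequality, every vector $f$ then satisfies
\[
(\rho-1)\langle\varphi,f\rangle^2\leq(\rho-1)\left(\varphi^\intercal Q^{-1}\varphi\right)\left(f^\intercal Qf\right)\leq f^\intercal Qf.\qedhere
\]
\end{proof}

A reader content to take the upper bound from \cite{JTYZZ}, as \cite{Sch} does, can skip the next two lemmas. They give a direct proof of a better bound.

\begin{lemma}\label{lem:degree}
Let $\Delta=\alpha^{-4}$. From any finite set of equiangular lines with angle $\arccos\alpha$, one can discard at most $2\Delta/\alpha$ lines and choose unit vectors along the rest so that each has negative inner product with at most $\Delta$ others.
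\end{lemma}

\begin{proof}
Choose unit vectors $v_1,v_2,\dots$ along the lines with $\langle v_1,v_i\rangle>0$ for all $i$. Fix $j$, and let $f_i=\langle v_i,v_1\rangle\langle v_i,v_j\rangle$. Then $|f_i|\geq\alpha^2$, and $f_i$ has the sign of $\langle v_i,v_j\rangle$. Let $\bar f$ be the average of the $f_i$, and put $z_i=f_i-\bar f$. The vectors $v_i\otimes v_i$ have Gram matrix $(1-\alpha^2)I+\alpha^2J$, and $z\perp\one$, so
$$\|z\|^2=\sum_iz_if_i=\Big\langle\sum_iz_i\,v_i\otimes v_i,\ v_1\otimes v_j\Big\rangle\leq\Big\|\sum_iz_i\,v_i\otimes v_i\Big\|\leq\|z\|.$$
Thus $\|z\|\leq1$. If $\bar f\geq0$, then $z_i^2\geq\alpha^4$ whenever $f_i<0$, so at most $\Delta$ of the products $\langle v_i,v_j\rangle$ are negative. If $\bar f<0$, then likewise at most $\Delta$ of them are positive. Discard the set $T$ of indices $j$ of the second kind. As
$$0\leq\Big\|\sum_{j\in T}v_j\Big\|^2\leq|T|\big(\Delta-\alpha(|T|-\Delta)\big),$$
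we have $|T|\leq\Delta+\Delta/\alpha\leq2\Delta/\alpha$.
\end{proof}

\begin{lemma}\label{lem:upper}
We have $N_\alpha(n)\leq n+O(n^{1-\delta})$, where $\delta=\log_\Delta(1+2/\lambda)\in(0,1)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:degree} to $N_\alpha(n)$ lines in $\RR^n$. We obtain a graph on $N=N_\alpha(n)-O(1)$ vertices, of maximum degree at most $\Delta$, for which \eqref{eq:gram} is positive semidefinite of rank at most $n$. We may assume that $n$ is large and $N>n+1$.

The top eigenvalue of $A$ is at most $\Delta$. All the others are at most $\lambda$, because the quadratic form of $\lambda I-A$ is nonnegative on $\one^\perp$. Moreover, $\lambda I-A$ has rank at most $n+1$, so $\lambda$ is an eigenvalue of multiplicity at least $N-n-1$. As $A$ has integer entries and $t$ is not a square, the same holds for the Galois conjugate $-(d+1)\sqrt t-1=-\lambda-2$. Hence, for every odd $p\geq1$,
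$$0\leq\operatorname{tr}A^p\leq\Delta^p+N\lambda^p-(N-n-1)(\lambda+2)^p.$$
Take the largest odd $p$ with $\Delta^p\leq N$. Since $\lambda\geq1$ and $p>\log_\Delta N-2$,
$$N-n-1\leq2N\left(\frac\lambda{\lambda+2}\right)^p=O(N^{1-\delta}).$$
For large $n$ this forces $N\leq2n$, and therefore $N\leq n+O(n^{1-\delta})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph with top eigenvalue $\lambda$ would also have the conjugate eigenvalue $-\lambda-2$, contradicting the Perron--Frobenius theorem. So $k(\lambda)=\infty$. The upper bound is Lemma~\ref{lem:upper}.

For the lower bound, let $n$ be large and choose $\ell$ with $n_\ell\leq n<n_{\ell+1}$. By \eqref{eq:order}, we have $\ell=\log_6n-O(1)$ and $n_\ell\leq n+\ell\leq7n_\ell$. Lemma~\ref{lem:lower} with $N=n+\ell$ gives $N_\alpha(n)\geq n+\ell$.
\end{proof}

\begin{remark}\label{rmk:explicit}
Better expanders give explicit angles. By Friedman's theorem \cite{Fri}, for fixed $d\geq3$ and $\eta>0$, almost every $d$-regular graph has all eigenvalues on $\one^\perp$ at most $2\sqrt{d-1}+\eta$ in absolute value. So Corollary~\ref{cor:expander} holds with $q=1$ and any $d\geq55$, and Theorem~\ref{thm:main} holds for every such $d$. Taking $d=57$ and $t=(u^2+1)/29^2$ for large $u\equiv41\pmod{29^2}$ gives infinitely many of the values $\lambda=2\sqrt{u^2+1}-1$ used in \cite{Sch}. Also, by Proposition~\ref{prop:int}, every integer at least $56$ is the second eigenvalue, with multiplicity $\Omega(\log n)$, of infinitely many connected regular $n$-vertex graphs of fixed degree. This strengthens \cite[Theorem 1.5(a)]{Sch}.
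\end{remark}

\end{document}
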